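# A short proof that components and the initial ascending run are symmetric on separable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Lin and Wang used di-sk trees to construct an involution on separable permutations that exchanges the number of components with the length of the initial ascending run. Their involution preserves the sets of left-to-right maxima, left-to-right minima and descent bottoms, and it restricts to 312-avoiding permutations. We prove their theorem by a two-case recursion on the permutations themselves. The only operation is to cut a direct sum at a different place, and all the required properties follow from one short induction.

## 1. Introduction

For a permutation $\pi=\pi_1\cdots\pi_n$ of $[n]=\{1,\dots,n\}$, put

$$
\begin{aligned}
\operatorname{LMAX}\pi&=\{\pi_i:\pi_j<\pi_i\text{ for all }j<i\},\\
\operatorname{LMIN}\pi&=\{\pi_i:\pi_j>\pi_i\text{ for all }j<i\},\\
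\operatorname{DESB}\pi&=\{\pi_{i+1}:\pi_i>\pi_{i+1}\},\\
\operatorname{iar}\pi&=\max\{i:\pi_1<\dots<\pi_i\},\\
\operatorname{comp}\pi&=\#\{i\in[n]:\{\pi_1,\dots,\pi_i\}=[i]\}.
\end{aligned}
$$

For the empty permutation $\varepsilon$, set $\operatorname{iar}\varepsilon=\operatorname{comp}\varepsilon=0$. A permutation is *separable* if it avoids the patterns $2413$ and $3142$. Let $\mathcal S$ be the set of separable permutations, including $\varepsilon$, and let $\mathcal S_n$ consist of those of length $n$. Both forbidden patterns contain $312$, so every $312$-avoiding permutation is separable.

**Theorem 1** (Fu, Lin and Wang [5, Theorem 1.2]). *There is an involution $\Phi$ on $\mathcal S_n$ that preserves $\operatorname{LMAX}$, $\operatorname{LMIN}$ and $\operatorname{DESB}$ and exchanges $\operatorname{comp}$ and $\operatorname{iar}$. It restricts to an involution on the $312$-avoiding permutations of length $n$.*

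### Previous work

Adin, Bagno and Roichman [1] proved, in an equivalent form, that $(\operatorname{LMAX},\operatorname{iar})$ and $(\operatorname{LMAX},\operatorname{comp})$ are equidistributed on $321$-avoiding permutations. Rubey [9] proved the corresponding joint symmetry by iterating a bijection on Dyck paths, in the spirit of his work with Elizalde on lattice path contacts [4].

Fu and Wang [7] proved that $\operatorname{iar}$ and $\operatorname{comp}$ are equidistributed on $\mathcal S_n$. Fu, Lin and Wang [6] deduced their joint symmetry, without the set-valued statistics, by generating functions. They also gave bijective proofs of the refined symmetry for the $321$-avoiding and $312$-avoiding classes. A different symmetry from [5] was later proved bijectively by Li, Lin and Zhao [8].

To my knowledge, the only previous proof of the full Theorem 1 is that of [5], where the inclusion of $\operatorname{LMIN}$ is credited to Rubey. That proof encodes permutations as di-sk trees, translates the statistics, and introduces a local tree move with two cases. Sequences of these moves form a two-stage bijection ("swing down", then "backward shift") that changes $(\operatorname{comp},\operatorname{iar})$ by $(-1,+1)$. A two-stage inverse is constructed, and the involution is obtained by iteration. The authors ask whether the theorem can be proved directly on permutations [5, Problem 5.3].

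### What is new

We give such a proof. The involution is defined by equations (3)–(5) below. It needs no encoding, no iterated bijection, no separate inverse and no generating functions. Sections 2 and 3 contain the complete proof and rely on no cited result.

Section 4 is not needed for Theorem 1. It strengthens the theorem by showing that the same involution preserves the inverse descent set and infinitely many further pattern classes. It also derives two other theorems of [5] in a few lines each.

The decomposition we use is standard (see [10]), and the easy rule (3) also appears in [5]. Involutions that call themselves on the pieces of a first-return decomposition are familiar for Catalan objects [2, 3]. The new ingredient is the re-cutting step (4), placed between two recursive calls.

## 2. Standard facts about sums

Write $|\alpha|$ for the length of $\alpha$, and write $X+k$ for the result of adding $k$ to every entry of a word or set $X$. The *direct sum* $\alpha\oplus\beta$ is $\alpha$ followed by $\beta+|\alpha|$. The *skew sum* $\alpha\ominus\beta$ is $\alpha+|\beta|$ followed by $\beta$. Both operations are associative.

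A nonempty permutation is *$\oplus$-indecomposable* if it is not a direct sum of two nonempty permutations, and similarly for $\ominus$. Cutting $\pi$ at each index counted by $\operatorname{comp}\pi$ gives its unique expression as a direct sum of $\oplus$-indecomposable permutations, its *components*. Likewise, $\pi$ is uniquely a skew sum of $\ominus$-indecomposable permutations. A skew sum of two nonempty permutations has only one component, since its first letter exceeds its last.

We include a proof of the following classical fact for completeness.

**Fact.** *The set $\mathcal S$ is closed under $\oplus$ and $\ominus$. Every $\pi\in\mathcal S_n$ with $n\ge2$ is a direct or skew sum of two nonempty members of $\mathcal S$.*

*Proof.* The patterns $2413$ and $3142$ are indecomposable in both senses, so an occurrence of either in a sum lies in one summand. This proves closure.

Summands of a separable permutation are separable, so it remains to show that $\pi$ is a sum. This is clear for $n=2$. For $n\geq 3$, delete the letter $n$ and use induction. Reversal preserves $\mathcal S$ and interchanges the two kinds of sum. We may therefore assume that what remains is a concatenation $uv$ of nonempty words, with all letters of $u$ below all letters of $v$.

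If $n$ precedes all of $u$, then $\pi$ is a skew sum. If $n$ follows all of $u$, then $\pi$ is a direct sum. Otherwise $\pi=u'\,n\,u''\,v$ with $u',u''$ nonempty. Avoidance of $2413$ forces all letters of $u'$ to be below all letters of $u''$, so $\pi$ is a direct sum with first summand $u'$. ∎

Consequently, the first component of a nonempty $\pi\in\mathcal S$ is either $1$ or a skew sum, from which we can split off the last $\ominus$-indecomposable summand. So $\pi$ has exactly one of the two forms

$$
1\oplus\rho
\qquad\text{or}\qquad
[\sigma,\tau,\rho]:=(\sigma\ominus\tau)\oplus\rho, \tag{1}
$$

and the pieces are unique. Whenever we write $[\sigma,\tau,\rho]$, it is understood that $\sigma,\tau,\rho\in\mathcal S$, that $\sigma$ is nonempty, and that $\tau$ is $\ominus$-indecomposable. The piece $\rho$ may be empty. Conversely, every such triple gives a member of $\mathcal S$.

Since $\sigma\ominus\tau$ is a single component and has a descent at position $|\sigma|$,

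$$
\operatorname{comp}[\sigma,\tau,\rho]=1+\operatorname{comp}\rho,
\qquad
\operatorname{iar}[\sigma,\tau,\rho]=\operatorname{iar}\sigma. \tag{2}
$$

## 3. Proof of Theorem 1

Write $\pi\sim\pi'$ if $\pi$ and $\pi'$ have the same length, have the same sets $\operatorname{LMAX}$, $\operatorname{LMIN}$ and $\operatorname{DESB}$, and either both contain or both avoid $312$. The key observation is that the $\sim$-class of $[\sigma,\tau,\rho]$ does not depend on where $\sigma\oplus\rho$ is cut into $\sigma$ and $\rho$.

**Lemma 2.**

(a) *If $\alpha\sim\alpha'$ and $\beta\sim\beta'$, then $\alpha\oplus\beta\sim\alpha'\oplus\beta'$.*

(b) *If $\sigma\oplus\rho\sim\sigma'\oplus\rho'$, then $[\sigma,\tau,\rho]\sim[\sigma',\tau,\rho']$.*

*Proof.* We may assume that $k=|\alpha|\ge1$. Put $t=|\tau|$ and $\omega=\sigma\oplus\rho$. Both claims follow from this table.

| | $\alpha\oplus\beta$ | $[\sigma,\tau,\rho]$ |
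|---|---|---|
| $\operatorname{LMAX}$ | $\operatorname{LMAX}(\alpha)\cup(\operatorname{LMAX}(\beta)+k)$ | $\operatorname{LMAX}(\omega)+t$ |
| $\operatorname{LMIN}$ | $\operatorname{LMIN}(\alpha)$ | $(\operatorname{LMIN}(\omega)+t)\cup\operatorname{LMIN}(\tau)$ |
| $\operatorname{DESB}$ | $\operatorname{DESB}(\alpha)\cup(\operatorname{DESB}(\beta)+k)$ | $(\operatorname{DESB}(\omega)+t)\cup\operatorname{DESB}(\tau)\cup\{\tau_1\}$ |
| contains $312$ iff | $\alpha$ or $\beta$ does | $\omega$ does, or $\tau$ contains $12$ |

The column for $\alpha\oplus\beta$ is immediate from the definitions. For the other column, note that $[\sigma,\tau,\rho]$ is obtained from the word $\omega+t$ by inserting $\tau$ after the nonempty prefix $\sigma+t$. The inserted letters are smaller than all the others.

- The insertion neither creates nor destroys a left-to-right maximum.
- The left-to-right minima of $\omega+t$ all precede the insertion point. They survive and are joined by those of $\tau$.
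- The insertion point is an ascent or the end of $\omega+t$, so no descent is destroyed. The new descents are the one ending at $\tau_1$ and those inside $\tau$.
- If an occurrence of $312$ uses an inserted letter, then its smallest letter is inserted. Its last letter cannot come from $\rho$, because its first letter precedes the inserted letter and is larger than the last. So its last two letters form a $12$ in $\tau$. Conversely, any letter of $\sigma+t$ followed by a $12$ in $\tau$ is a $312$. ∎

*Proof of Theorem 1.* By induction on length, we define $\Phi(\pi)\in\mathcal S$ for every $\pi\in\mathcal S$ and prove:

(i) $\operatorname{comp}\Phi(\pi)=\operatorname{iar}\pi$ and $\operatorname{iar}\Phi(\pi)=\operatorname{comp}\pi$;

(ii) $\Phi(\pi)\sim\pi$;

(iii) $\Phi(\Phi(\pi))=\pi$.

These statements give the whole theorem, including the restriction to $312$-avoiding permutations. Set $\Phi(\varepsilon)=\varepsilon$, and consider the two forms in (1).

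**Case 1: $\pi=1\oplus\rho$.** Define

$$
\Phi(\pi)=1\oplus\Phi(\rho). \tag{3}
$$

Prefixing a component $1$ increases both $\operatorname{comp}$ and $\operatorname{iar}$ by one. Hence (i)–(iii) follow from the induction hypothesis and Lemma 2(a).

**Case 2: $\pi=[\sigma,\tau,\rho]$.** Let $a=\operatorname{iar}\pi$ and $c=\operatorname{comp}\pi$. By (2) and induction, $\Phi(\sigma)$ has $a$ components and $\rho$ has $c-1$. Their direct sum has $a+c-1\ge c$ components. Cut it after the $c$-th:

$$
\Phi(\sigma)\oplus\rho=\sigma'\oplus\rho',
\qquad \operatorname{comp}\sigma'=c,\quad \operatorname{comp}\rho'=a-1. \tag{4}
$$

Here $\sigma'$ is separable and $1\le|\sigma'|\le|\pi|-|\tau|<|\pi|$. So we may define

$$
\Phi(\pi)=[\Phi(\sigma'),\tau,\rho']. \tag{5}
$$

(i) By (2) and induction,

$$
\operatorname{comp}\Phi(\pi)=1+\operatorname{comp}\rho'=a,
\qquad
\operatorname{iar}\Phi(\pi)=\operatorname{iar}\Phi(\sigma')=\operatorname{comp}\sigma'=c.
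$$

(ii) By induction and Lemma 2(a),

$$
\sigma\oplus\rho\;\sim\;\Phi(\sigma)\oplus\rho\;=\;\sigma'\oplus\rho'\;\sim\;\Phi(\sigma')\oplus\rho'.
$$

Lemma 2(b) now gives $\pi\sim\Phi(\pi)$.

(iii) By the uniqueness in (1), we compute $\Phi(\Phi(\pi))$ from the triple displayed in (5). The rule first forms

$$
\Phi(\Phi(\sigma'))\oplus\rho'=\sigma'\oplus\rho'=\Phi(\sigma)\oplus\rho .
$$

It then cuts this sum after $\operatorname{comp}\Phi(\pi)=a$ components, which gives the pieces $\Phi(\sigma)$ and $\rho$. The result is $[\Phi(\Phi(\sigma)),\tau,\rho]=[\sigma,\tau,\rho]=\pi$. ∎

**Examples.** The map $\Phi$ fixes $1$ and $21$, and hence, by (3), also $12$, $132$ and $1243$. Here are four instances of Case 2. The third uses the first two.

| $\pi$ | $[\sigma,\tau,\rho]$ | $\Phi(\sigma)\oplus\rho$ | $\sigma'$ | $\rho'$ | $\Phi(\pi)$ |
|---|---|---|---|---|---|
| $213$ | $[1,1,1]$ | $1\oplus1$ | $12$ | $\varepsilon$ | $231$ |
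| $231546$ | $[12,1,213]$ | $1\oplus1\oplus21\oplus1$ | $1243$ | $1$ | $235416$ |
| $3241657$ | $[213,1,213]$ | $231\oplus21\oplus1$ | $231546$ | $\varepsilon$ | $3465271$ |
| $465132$ | $[132,132,\varepsilon]$ | $1\oplus21$ | $1$ | $21$ | $413265$ |

In the third row, $(\operatorname{comp},\operatorname{iar})$ changes from $(3,1)$ to $(1,3)$. Both permutations have $\operatorname{LMAX}=\{3,4,6,7\}$, $\operatorname{LMIN}=\{1,2,3\}$ and $\operatorname{DESB}=\{1,2,5\}$.

## 4. Further consequences

The definition of $\Phi$ does not mention $\sim$. The proof of (ii) therefore applies to any refinement of $\sim$ that satisfies Lemma 2.

**Corollary 3.** *The involution $\Phi$ preserves the inverse descent set*

$$
\operatorname{IDES}\pi=\{i: i+1\text{ is to the left of }i\text{ in }\pi\}.
$$

*For every $\ominus$-indecomposable $\gamma$, it restricts to an involution on the separable permutations that avoid $1\ominus\gamma$.*

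The choice $\gamma=12$ gives the pattern $312$. The next cases are $4123$, $4132$ and $4213$.

*Proof.* It suffices to add rows to the table in Lemma 2. In the notation used there,

$$
\begin{aligned}
\operatorname{IDES}(\alpha\oplus\beta)&=\operatorname{IDES}(\alpha)\cup(\operatorname{IDES}(\beta)+k),\\
\operatorname{IDES}[\sigma,\tau,\rho]&=\operatorname{IDES}(\tau)\cup\{t\}\cup(\operatorname{IDES}(\omega)+t).
\end{aligned}
$$

The element $t$ appears because the letter $t+1$ lies in the prefix $\sigma+t$.

The pattern $1\ominus\gamma$ is $\oplus$-indecomposable, so it occurs in a direct sum exactly when it occurs in a summand. In an occurrence inside $\sigma\ominus\tau$, the copy of $\gamma$ lies wholly in one summand, since $\gamma$ is $\ominus$-indecomposable. If that summand is $\sigma$, then the entire occurrence lies in $\sigma$. Conversely, any copy of $\gamma$ in $\tau$ extends to a copy of $1\ominus\gamma$ by a letter of $\sigma+t$. Hence $[\sigma,\tau,\rho]$ contains $1\ominus\gamma$ exactly when $\omega$ does or $\tau$ contains $\gamma$. ∎

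The next statement is the permutation form of [5, Theorem 3.2], the main step of the original proof.

**Corollary 4.** *Fix a $\sim$-class of nonempty separable permutations that do not begin with $1$. For $a,c\ge1$, the number of its members with $\operatorname{iar}=a$ and $\operatorname{comp}=c$ depends only on $a+c$.*

*Proof.* Consider all permutations $\pi=[\sigma,\tau,\rho]$ with $\operatorname{iar}\pi=a$ and $\operatorname{comp}\pi=c$. The map $\pi\mapsto(\tau,\Phi(\sigma)\oplus\rho)$ sends them bijectively to the pairs $(\tau,\omega)\in\mathcal S^2$ with $\tau$ $\ominus$-indecomposable and $\operatorname{comp}\omega=a+c-1$. To invert it, cut $\omega$ after $a$ components and apply $\Phi$ to the first piece. Since $\omega\sim\sigma\oplus\rho$, Lemma 2(b) shows that the pair $(\tau,\omega)$ determines the class of $\pi$, independently of $a$ and $c$. ∎

Finally, let $\operatorname{idr}\pi=\max\{i:\pi_1>\dots>\pi_i\}$. The following is equivalent to [5, Theorem 4.4], which was proved there by a separate bijection on trees.

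**Corollary 5.** *For $n,c,d\ge1$, the number of $\pi\in\mathcal S_n$ with $(\operatorname{comp},\operatorname{idr})=(c,d)$ equals the number with $(\operatorname{comp},\operatorname{idr})=(c+d-1,1)$. In particular, the pair $(\operatorname{comp},\operatorname{idr})$ is symmetric on $\mathcal S_n$.*

*Proof.* Let $\bar\gamma$ be the complement of $\gamma$, given by $\bar\gamma_i=|\gamma|+1-\gamma_i$. Complementation preserves $\mathcal S$, interchanges the two kinds of sum, and interchanges $\operatorname{idr}$ and $\operatorname{iar}$. By the Fact, it maps the $\oplus$-indecomposable members of $\mathcal S$ onto $\{1\}\cup\{\alpha\in\mathcal S:\operatorname{comp}\alpha\ge2\}$. In turn, $\Phi$ maps this set onto

$$
\{1\}\cup\{\alpha\in\mathcal S:\operatorname{iar}\alpha\ge2\}=\{\alpha\in\mathcal S\setminus\{\varepsilon\}:\operatorname{idr}\alpha=1\}.
$$

Thus $\gamma\mapsto\Phi(\bar\gamma)$ is a length-preserving bijection from the separable permutations with $(\operatorname{comp},\operatorname{idr})=(1,d)$ to those with $(\operatorname{comp},\operatorname{idr})=(d,1)$.

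Now write $\pi=\gamma\oplus\rho$, where $\gamma$ is the first component, and send $\pi$ to $\Phi(\bar\gamma)\oplus\rho$. Since $\operatorname{idr}(\alpha\oplus\rho)=\operatorname{idr}\alpha$ for nonempty $\alpha$, this is the required bijection. The two summands are recovered by cutting after the $d$-th component. ∎
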